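\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{question*}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\fil}{\mathrm{fill}}

\begin{document}

\title{Information Cascades in Cohesive Networks\\ Need Influential Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which networks reach a correct majority under asynchronous majority dynamics. Agents hold independent private signals, each correct with probability $1/2+\delta$. They speak repeatedly in random order, and repeat the majority announcement of their neighbors, breaking ties by their own signal.

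We characterize success for all networks in which every agent belongs to a cohesive group of bounded size. This class contains all bounded-degree networks of subexponential growth. Such a network reaches a correct majority with high probability, for every $\delta$, if and only if no single agent has non-vanishing influence. Moreover, giving the correct signal to a \emph{constant} number of agents, chosen in advance, always reduces the failure probability below any given $\varepsilon$. It follows that periodic lattices, bounded-degree abelian Cayley graphs, and their random subnetworks all succeed. For arbitrary networks with bounded even degrees, we show that failure requires an influential coalition of bounded size.
\end{abstract}

\section{Introduction}

A town about to vote on a new water plant may start out well placed to decide. Each resident knows a little, and what she knows is more likely right than wrong, so an immediate vote would almost certainly go the right way. But residents talk before they vote, and they tend to repeat what they hear. Whether the town still decides well afterwards depends on who talks to whom.

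\emph{Asynchronous majority dynamics}, introduced by Feldman, Immorlica, Lucier and Weinberg~\cite{FILW}, is a simple model of this process. Each agent in a network has an independent private signal, correct with probability $1/2+\delta$. Everyone starts out silent. At each step a uniformly random agent announces the majority of her neighbors' current announcements, using her own signal if there is a tie. The process eventually stabilizes, not necessarily in a consensus. We say that it \emph{succeeds} if a strict majority is then correct, and that it \emph{fails} otherwise. A sequence of networks is \emph{wise} if its failure probability tends to zero for every $\delta>0$.

The complete graph is not wise: everyone copies the first speaker, who is wrong with probability $1/2-\delta$. The central problem for the model is to determine which networks avoid such cascades. Wisdom has been proved for sufficiently strong bounded-degree expanders and for the cycle~\cite{FILW}, for preferential attachment trees and balanced trees~\cite{BIMW}, and for connected binomial random graphs of vanishing density~\cite{MP}. Feldman et al.\ conjectured that bounded degree alone suffices. Each of these proofs is tailored to its family, and none gives a criterion that separates success from failure.

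For agents who average their neighbors' opinions, such a criterion exists. Golub and Jackson~\cite{GJ} proved that a large society is wise if and only if the influence of its most influential member vanishes. For asynchronous majority dynamics this statement is false in general. On the complete graph each agent decides the outcome with probability only $1/n$, but the random speaking order always appoints \emph{some} dictator. This paper shows that, in a broad class of networks, the speaking order cannot do this.

\subsection{Our Results and Techniques}

Following Morris~\cite{Morris}, call a set of agents \emph{cohesive} if each member has at least half of her neighbors in the set. A network is \emph{$k$-cohesive} if every agent belongs to a cohesive set of at most $k$ agents. Every family of bounded degree and uniformly subexponential growth is $k$-cohesive for some $k$. So are networks assembled from small tight communities, however the communities are wired together: for example, any cubic graph with each vertex replaced by a triangle.

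The \emph{influence} of an agent is the probability, over the other signals and the speaking order, that her signal decides between success and failure. It depends only on the network and the bias $\delta$. Success becomes more likely as $\delta$ grows, so we assume throughout that $0<\delta\le 1/4$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $k$ there are constants $c,C>0$ such that the following hold for every $k$-cohesive network $G$.
\begin{enumerate}
\item[(a)] Let $\tau$ be the largest influence of any agent at any bias in $[\delta/2,\delta]$. The failure probability at bias $\delta$ is at most $\delta^{-1}(C\tau)^{c\delta}$, and at bias $\delta/2$ it is at least $\tau/4$. In particular, a sequence of $k$-cohesive networks is wise if and only if $\tau\to0$ for every $\delta$.
\item[(b)] For every $\varepsilon>0$ there is a set of at most $K(k,\delta,\varepsilon)$ agents, depending only on $G,\delta,\varepsilon$, such that if these agents receive correct signals then the failure probability at bias $\delta$ is at most $\varepsilon$.
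\end{enumerate}
\end{theorem}

Part (a) is the Golub--Jackson criterion for this model. Part (b) says that, for cohesive networks, the conjecture of Feldman et al.\ holds up to a number of agents that does not grow with the population. The chosen agents are only told the truth at the start. They speak at random times and follow their neighbors like everyone else.

Symmetry rules out influential agents, which gives new families of wise networks.

\begin{theorem}\label{thm:sym}
Fix $\delta$. The failure probability is $m^{-\Omega(1)}$ as $m\to\infty$ in each of the following cases.
\begin{itemize}
\item $G$ is $k$-cohesive for a fixed $k$, and every orbit of its automorphism group has at least $m$ agents.
\item $G$ is obtained from a fixed periodic lattice wrapped on a torus with $m$ cells,\footnote{A periodic lattice is a translation-invariant graph of finite range on $\mathbb Z^d\times\{1,\dots,a\}$. The side lengths of the torus are arbitrary.} or from an abelian Cayley graph of order $m$ and bounded degree, by keeping each agent independently with a fixed probability $q\in(0,1]$.
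\end{itemize}
\end{theorem}

A weaker conclusion needs no cohesion at all, provided the degrees are even. A \emph{zealot} is an agent whose announcement is fixed from the start. The \emph{swing} of a set of agents is the difference between the success probabilities when they are all correct zealots and when they are all incorrect zealots.

\begin{theorem}\label{thm:even}
For all $\Delta,\delta,\varepsilon$ there are $K$ and $\tau>0$ with the following property. If all degrees of $G$ are even and at most $\Delta$, and $G$ fails with probability at least $\varepsilon$ at bias $\delta$, then some set of at most $K$ agents has swing at least $\tau$ at some bias in $[\delta/2,\delta]$.
\end{theorem}

\paragraph*{Beyond Prior Tools.} The proofs in~\cite{FILW,BIMW,MP} first find a correct majority at an early time, and then show that it survives. Survival comes either from expansion, which drives the majority to a consensus, or from a tree structure in which most agents soon stop changing their minds. A cohesive network need have neither. Its small groups lock in only when they are unanimous, and a late wave of changes could pass around the locked groups.

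Classical influence inequalities do not close the gap either. Once the speaking order is fixed, the outcome is a monotone function of the signals, and these inequalities bound its failure probability by the largest influence \emph{given that order}. On the complete graph this largest influence is $1$.

\paragraph*{New Tools.} We never follow the process to the end. Instead we treat an agent's signal and her entire list of speaking times as a single random variable. No value of this variable is more helpful or harmful than turning her into a zealot, so the inequality of Bourgain, Kahn, Kalai, Katznelson and Linial~\cite{BKKKL} gives a lower bound on the sum of the agents' swings.

Our main technical result (Theorem~\ref{thm:trade}) is that the swing of an agent is at most a constant times the total influence of the \emph{signals} near her, however long the process runs. It rests on two observations. A cohesive group that starts out correct imitates a zealot forever. And the changes to the speaking order needed to give it that start can be paid for with signals, because silence differs from speech by one vote, which is exactly the range of a tie-breaking signal.

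\paragraph*{What We Do Not Prove.} Theorem~\ref{thm:main} does not decide whether cohesive networks can contain influential agents. It therefore does not settle the conjecture of Feldman et al., nor the conjecture of Bahrani, Immorlica, Mohan and Weinberg~\cite{BIMW} that all trees are wise. We make no attempt to optimize the constants, and our bound on $K$ is very large. The natural next step is to remove cohesion.

\begin{question*}
Does Theorem~\ref{thm:main} hold for all networks of bounded degree, or at least for those of bounded even degree?
\end{question*}

\subsection{Related Work}

We mention only work on information aggregation that is close to ours, and the sources of our techniques.

\paragraph*{Bayesian and DeGroot Dynamics.} Information cascades were first identified among Bayesian agents who act in sequence~\cite{Banerjee,BHW}. In the DeGroot model~\cite{DeGroot}, the limiting opinion is a weighted average of the signals, and the criterion of~\cite{GJ} concerns these weights. Majority dynamics has no such formula.

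\paragraph*{Synchronous Majority Dynamics.} When all agents update together, the outcome is a deterministic function of the signals. Kalai~\cite{Kalai} showed that unbiased monotone voting rules with small influences aggregate information. Mossel, Neeman and Tamuz~\cite{MNT} used influence inequalities to show that synchronous dynamics succeeds on networks with large automorphism orbits. This is the closest precedent for our results, and the first item of Theorem~\ref{thm:sym} is its asynchronous counterpart. The complete graph shows that this counterpart needs an additional hypothesis. Berger~\cite{Berger} built networks of growing degree that a bounded set controls.

\paragraph*{Asynchronous Majority Dynamics.} The results of~\cite{FILW,BIMW,MP} were described above. Tamuz and Tessler~\cite{TT} study slowly growing networks, under both update rules, and ask whether \emph{any} estimator can recover the truth from the final opinions. They show that a large unanimous ball protects its center, using the weighted potentials of Moran~\cite{Moran} and of Ginosar and Holzman~\cite{GH}. The first part of our Lemma~\ref{lem:growth} is a version of their argument.

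\paragraph*{Sharp Thresholds.} We use the theorem of~\cite{BKKKL}, which extends~\cite{KKL}, and Bourgain's theorem from the appendix of~\cite{Friedgut}. Comparing two kinds of pivotality by a local modification is an idea of Aizenman and Grimmett~\cite{AG}. The exploration in the proof of Proposition~\ref{prop:zealots} follows Hatami's decision tree approximation~\cite{Hatami}.

\section{Model and Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ have $n$ agents and maximum degree $\Delta$. Write $N(v)$ for the neighbors of $v$, $N(U)=\bigcup_{v\in U}N(v)$, and $B(v,r)$ for the ball of radius $r$. Signals $X(v)\in\{-1,+1\}$ are independent, and equal the correct value $+1$ with probability $p=1/2+\delta$. Announcements $C(v)$ lie in $\{-1,0,+1\}$, and all start at $0$, which stands for silence. When $v$ speaks, she announces the sign of her \emph{field}
\[
\tfrac12X(v)+\sum_{w\in N(v)}C(w).
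\]

We give each agent an independent Poisson clock of rate one, and she speaks when it rings. Successive speakers are then independent and uniform, so the final state has the same law as in the discrete-time model. The collection $\omega$ of all rings is the \emph{schedule}. Almost surely, every schedule we consider has distinct ring times, and each agent has infinitely many rings but finitely many in each bounded interval.

Once everyone has spoken, each change raises $\sum_{vw\in E}C(v)C(w)+\frac12\sum_vX(v)C(v)$ by at least one. Hence the process stabilizes, in a state where every agent announces the sign of her field. Let $F(X,\omega)$ be $1$ if the final announcements have positive sum, and $0$ otherwise. Put $P(\delta)=\Pr[F=1]$.

The update rule is monotone in the signals and announcements, so $F$ is increasing in $X$. For $U\subseteq V$, let $x^{U,+}$ and $x^{U,-}$ be the signal vector $x$ with all signals in $U$ set to $+1$ or to $-1$.

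\begin{definition}
A set $U$ is \emph{pivotal} at $(x,\omega)$ if $F(x^{U,+},\omega)\ne F(x^{U,-},\omega)$. The \emph{influence} of $v$ is $\Inf(v)=\Pr[\{v\}\text{ is pivotal}]$. We write $I_r(u)=\sum_{w\in B(u,r)}\Inf(w)$.
\end{definition}

If $U$ is not pivotal, then by monotonicity no change of the signals in $U$ affects $F$.

Let $F^{T,+}$ and $F^{T,-}$ be the outcomes when the agents of $T$ announce $+1$, respectively $-1$, at all times. These do not depend on the signals or clocks of $T$, and monotonicity gives
\begin{equation}\label{eq:sandwich}
F^{T,-}\le F\le F^{T,+}.
\end{equation}
The swing of $T$ is $\sw(T)=\Pr[F^{T,+}\ne F^{T,-}]$. We abbreviate $\{u\}$ to $u$. Influences and swings depend on the bias, which will be clear from context.

A $k$-cohesive network has $\Delta\le 2k-2$. Unions and connected components of cohesive sets are cohesive. We may assume $k\ge2$.

\subsection{Influence Inequalities and Tools from Prior Work}

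We use three published results.

\begin{theorem}[\cite{MNT}]\label{thm:odd}
Let $f$ be an odd, increasing, $\{-1,+1\}$-valued function of independent signs, each equal to $+1$ with probability $p\ge1/2$. Then $\Pr[f=+1]\ge p$.
\end{theorem}

\begin{theorem}[\cite{BKKKL}, in the form of \cite{GJN}]\label{thm:bkkkl}
There is an absolute constant $c_0>0$ with the following property. Let $f$ be a measurable $\{0,1\}$-valued function of i.i.d.\ variables $Z_1,\dots,Z_n$ from any probability space, with mean $\mu\in(0,1)$. Let $J_i$ be the probability, over the other variables, that $f$ is not almost surely constant in $Z_i$. Then
\[
\sum_iJ_i\ \ge\ c_0\,\mu(1-\mu)\ln\frac1{\max_iJ_i}.
\]
\end{theorem}

\begin{theorem}[Bourgain~\cite{Friedgut}; see {\cite[Section 10.5]{OD}}]\label{thm:bourgain}
For all $L,\beta>0$ there are $K$ and $\gamma>0$ with the following property. Let $f$ be a $\{0,1\}$-valued function of i.i.d.\ variables $Z_1,\dots,Z_n$ from a finite set. Suppose that $\mathrm{Var}(f)\ge\beta$ and $\sum_i\Pr[\text{resampling $Z_i$ changes $f$}]\le L$. Then with probability at least $\gamma$ there is a set $T$ with $|T|\le K$ and $\bigl|\E[f\mid Z_T]-\E f\bigr|\ge\gamma$.
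\end{theorem}

In our applications, $Z_v$ is the pair consisting of the signal and the whole clock of $v$. The next lemma collects standard facts, proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:basic}
In every network, at every bias $\delta\le1/4$:
\begin{enumerate}
\item[(i)] $P'(\delta)=\sum_v\Inf(v)$;
\item[(ii)] $P(\delta)\ge2\delta$, and $1-P(\delta)\ge\Inf(v)/4$ for every $v$;
\item[(iii)] $\sum_v\Inf(v)^2\le4/3$;
\item[(iv)] $\Pr[U\text{ is pivotal}]\le4^{|U|}\sum_{w\in U}\Inf(w)$ for every $U\subseteq V$.
\end{enumerate}
\end{lemma}

\section{Key Concepts}\label{sec:concepts}

We begin with two comparisons between runs. The first holds in every network. Changing when an agent first speaks can alter the entire future of the process, and not in a monotone way. Nevertheless, if it alters the outcome, then her neighbors' signals could have done so too.

\begin{proposition}\label{prop:silence}
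Let $\omega$ and $\omega'$ differ only in the rings of $z$ during $(0,1]$, and suppose that $z$ has no such ring in one of them. If $F(x,\omega)\ne F(x,\omega')$, then $N(z)$ is pivotal at $(x,\omega)$ or at $(x,\omega')$.
\end{proposition}

\begin{proof}
Write $x^\pm=x^{N(z),\pm}$. The hypotheses are symmetric in $\omega$ and $\omega'$, so assume $F(x,\omega)=0$ and $F(x,\omega')=1$. If $N(z)$ were pivotal at neither, then $F(x^+,\omega)=0$ and $F(x^-,\omega')=1$. It therefore suffices to prove that $F(x^+,\omega)\ge F(x^-,\omega')$. Call these the upper and lower runs.

Let $s$ be the first ring of $z$ after time $1$, which is the same in both runs. Before $s$, agent $z$ is silent in one of the runs, so her announcements in the two runs differ by at most $1$.

We claim that before $s$, every other agent announces at least as much in the upper run as in the lower run. Proceed by induction over the rings. If the speaker is not adjacent to $z$, every term of her field is at least as large in the upper run. If she is adjacent to $z$, the term from $z$ may be smaller by $1$, but her signal term is larger by exactly $1$. This proves the claim.

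At time $s$, the field of $z$ is therefore at least as large in the upper run. From then on all announcements are ordered and the schedules agree, so the order persists.
\end{proof}

Let $\omega^U$ be $\omega$ with all rings of $U$ during $(0,1]$ deleted. Silencing one agent at a time gives the following bound. The remaining proofs for this section are in Appendix~\ref{app:concepts}.

\begin{corollary}\label{cor:silence}
For every $U\subseteq V$,
\[
\Pr[F(X,\omega)\ne F(X,\omega^U)]\le 2e^{|U|}4^{\Delta}\sum_{z\in U}\ \sum_{w\in N(z)}\Inf(w).
\]
\end{corollary}

The second comparison says that a cohesive set with a correct start is as good as a set of zealots. A zealot is heard from time zero, whereas ordinary agents must wait to speak. To cover this delay, we also protect the zealot's neighbors for a while.

\begin{lemma}\label{lem:anchor}
Let $T\subseteq S$ with $S$ cohesive, and put $W=S\cup N(T)$. Let $x'\ge x$, with $x'=+1$ on $S$. Let $\omega'$ be obtained from $\omega$ by changes of two kinds during $(0,t_0]$:
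\begin{itemize}
\item adding rings of members of $W$;
\item deleting rings of non-members whose field at that moment, in the run $(x',\omega')$, is negative.
\end{itemize}
Suppose that in the run $(x',\omega')$, by time $t_0$, every member of $S$ has spoken and no member of $W$ has announced $-1$. Then $F(x',\omega')\ge F^{T,+}(x,\omega)$.
\end{lemma}

\section{Trading Zealots for Signals}\label{sec:trade}

This section contains the main estimate. Swings are what Theorem~\ref{thm:bkkkl} bounds from below, while influences are what make $P(\delta)$ grow. In a cohesive network we can trade one for the other.

\begin{theorem}\label{thm:trade}
For every $k$ there is $A_0$ such that, in every $k$-cohesive network and at every bias $\delta\le1/4$, every agent $u$ satisfies $\sw(u)\le A_0\,I_{k+1}(u)$.
\end{theorem}

The proof is in Appendix~\ref{app:trade}. Suppose that a run fails, but would succeed if $u$ were a correct zealot. We correct the signals near $u$, make sure that her cohesive set speaks by time $1$, and delete the early rings that would carry an incorrect announcement toward her. By Lemma~\ref{lem:anchor}, the modified run succeeds.

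We then compare both runs with a run in which everyone near $u$ stays silent until time $1$, and apply Corollary~\ref{cor:silence}. The one subtlety is that the deleted rings are chosen adaptively. We handle this by a union bound over all subsets of the early rings, which costs only a constant factor for a Poisson process.

Balls of radius $k+1$ contain at most $(2k)^{k+1}$ agents, so summing Theorem~\ref{thm:trade} gives the form we need.

\begin{corollary}\label{cor:trade}
For every $k$ there is $A$ such that, in every $k$-cohesive network and at every bias $\delta\le 1/4$,
\[
\sum_u\sw(u)\le A\,P'(\delta)\qquad\text{and}\qquad\max_u\sw(u)\le A\max_v\Inf(v).
\]
\end{corollary}

\section{Locating the Influential Agents}\label{sec:locate}

We now deduce Theorem~\ref{thm:main}. All proofs are in Appendix~\ref{app:locate}. By~\eqref{eq:sandwich}, the quantity $J_u$ of Theorem~\ref{thm:bkkkl} is at most $\sw(u)$. So when all influences are small, the odds of success grow quickly with the bias.

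\begin{proposition}\label{prop:odds}
In a $k$-cohesive network, at every bias $\delta\le 1/4$,
\[
\frac{d}{d\delta}\ln\frac{P(\delta)}{1-P(\delta)}\ \ge\ \frac{c_0}{A}\ln\frac{1}{A\max_v\Inf(v)}.
\]
\end{proposition}

Integrating gives part (a). For part (b), we pick a bias at which $P'$ is bounded, so that the sum of the swings is bounded too. We then reveal the signals and clocks of agents with large conditional swing, one at a time. After boundedly many steps the outcome is typically almost determined, and with positive probability it is determined in our favor. Making the revealed agents correct zealots can only help.

\begin{proposition}\label{prop:zealots}
For all $k,\delta,\varepsilon$ there is $K_0$ such that every $k$-cohesive network has a set $T$ of at most $K_0$ agents with $\Pr[F^{T,+}=1]\ge1-\varepsilon$ at bias $\delta$.
\end{proposition}

Finally, we replace the zealots by ordinary agents. If we give correct signals to a large enough neighborhood of $T$, then incorrect announcements are unlikely to arrive before the cohesive sets around $T$ have spoken, and Lemma~\ref{lem:anchor} applies.

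\section{Wrapping Up: Lattices, Random Subnetworks and Even Degrees}\label{sec:wrapup}

The proofs for this section are in Appendix~\ref{app:wrapup}.

\subsection{Lattices and Their Random Subnetworks Are Wise}

We first give two sufficient conditions for cohesion.

\begin{definition}
A network has \emph{$(\Delta,R)$-slow growth} if its degrees are at most $\Delta$ and $|B(v,R)|<(1+1/\Delta)^R/(2\Delta)$ for all $v$.
\end{definition}

This property passes to subgraphs. Any family of bounded degree and uniformly subexponential growth has it for some fixed $\Delta$ and $R$.

\begin{lemma}\label{lem:growth}
A network is $k$-cohesive in either of the following cases.
\begin{itemize}
\item It has $(\Delta,R)$-slow growth and $k\ge(1+1/\Delta)^R/(2\Delta)$.
\item It is vertex-transitive, and some set $D$ of at most $k$ agents has fewer than $|D|$ edges leaving it.
\end{itemize}
\end{lemma}

Agents in the same orbit have the same influence, so large orbits force small influences by Lemma~\ref{lem:basic}(iii). A random subnetwork typically has no such symmetry, but its distribution does. An absent agent also lies between the two kinds of zealot, so the same proof applies to the distribution.

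\begin{proposition}\label{prop:random}
Let $G$ have $(\Delta,R)$-slow growth, and let all its orbits have at least $m$ agents. Keep each agent independently with probability $q\in(0,1]$, and run the dynamics on the induced subnetwork. The failure probability is at most $(q\delta)^{-1}(C/m)^{c\delta}$, where $c,C>0$ depend only on $\Delta,R,q$.
\end{proposition}

\subsection{Networks with Even Degrees}

Without cohesion, ordinary agents may be unable to imitate a zealot. But for Theorem~\ref{thm:bourgain} we only need to compare two typical clocks of the same agent. The resulting announcements can differ by two votes, twice the range of a signal. Parity supplies the missing vote.

\begin{proposition}\label{prop:parity}
Suppose that all neighbors of $u$ have even degree. Let $\omega$ and $\omega'$ differ only in the rings of $u$ after time $1$. Suppose that during $(0,1]$, agent $u$ does not ring and every other agent of $B(u,2)$ does. If $F(x,\omega)\ne F(x,\omega')$, then $N(u)$ is pivotal at $(x,\omega)$ or at $(x,\omega')$.
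\end{proposition}

\begin{corollary}\label{cor:parity}
For every $\Delta$ there is $A_1$ such that, if all degrees are even and at most $\Delta$, then
\[
\sum_u\Pr[\text{resampling $Z_u$ changes $F$}]\le A_1P'(\delta).
\]
\end{corollary}

Theorem~\ref{thm:even} now follows from Theorem~\ref{thm:bourgain}. It too yields a characterization. Call a sequence of networks \emph{robustly wise} if, for every $K$, it stays wise when any $K$ agents are made incorrect zealots.

\begin{corollary}\label{cor:robust}
A sequence of networks with bounded even degrees is robustly wise if and only if, for all $K$ and $\delta$, the largest swing of $K$ or fewer agents at a bias in $[\delta/2,\delta]$ tends to zero.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AG} M.~Aizenman and G.~Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.}, 63:817--835, 1991.

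\bibitem{BIMW} M.~Bahrani, N.~Immorlica, D.~Mohan, and S.~M. Weinberg. Asynchronous majority dynamics in preferential attachment trees. In \emph{ICALP}, 2020.

\bibitem{Banerjee} A.~V. Banerjee. A simple model of herd behavior. \emph{Q. J. Econ.}, 107:797--817, 1992.

\bibitem{Berger} E.~Berger. Dynamic monopolies of constant size. \emph{J. Combin. Theory Ser. B}, 83:191--200, 2001.

\bibitem{BHW} S.~Bikhchandani, D.~Hirshleifer, and I.~Welch. A theory of fads, fashion, custom, and cultural change as informational cascades. \emph{J. Polit. Econ.}, 100:992--1026, 1992.

\bibitem{BKKKL} J.~Bourgain, J.~Kahn, G.~Kalai, Y.~Katznelson, and N.~Linial. The influence of variables in product spaces. \emph{Israel J. Math.}, 77:55--64, 1992.

\bibitem{DeGroot} M.~H. DeGroot. Reaching a consensus. \emph{J. Amer. Statist. Assoc.}, 69:118--121, 1974.

\bibitem{FILW} M.~Feldman, N.~Immorlica, B.~Lucier, and S.~M. Weinberg. Reaching consensus via non-Bayesian asynchronous learning in social networks. In \emph{APPROX/RANDOM}, 2014.

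\bibitem{Friedgut} E.~Friedgut. Sharp thresholds of graph properties, and the $k$-SAT problem. With an appendix by J.~Bourgain. \emph{J. Amer. Math. Soc.}, 12:1017--1054, 1999.

\bibitem{GH} Y.~Ginosar and R.~Holzman. The majority action on infinite graphs: strings and puppets. \emph{Discrete Math.}, 215:59--71, 2000.

\bibitem{GJ} B.~Golub and M.~O. Jackson. Na\"ive learning in social networks and the wisdom of crowds. \emph{Amer. Econ. J.: Microeconomics}, 2:112--149, 2010.

\bibitem{GJN} G.~Grimmett, S.~Janson, and J.~Norris. Influence in product spaces. \emph{Adv. Appl. Probab.}, 48(A), 2016. arXiv:1207.1780.

\bibitem{Hatami} H.~Hatami. Decision trees and influences of variables over product probability spaces. \emph{Combin. Probab. Comput.}, 18:357--369, 2009.

\bibitem{KKL} J.~Kahn, G.~Kalai, and N.~Linial. The influence of variables on Boolean functions. In \emph{FOCS}, 1988.

\bibitem{Kalai} G.~Kalai. Social indeterminacy. \emph{Econometrica}, 72:1565--1581, 2004.

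\bibitem{MP} D.~Mohan and P.~Pra{\l}at. Asynchronous majority dynamics on binomial random graphs. In \emph{APPROX/RANDOM}, 2024.

\bibitem{Moran} G.~Moran. On the period-two-property of the majority operator in infinite graphs. \emph{Trans. Amer. Math. Soc.}, 347:1649--1667, 1995.

\bibitem{Morris} S.~Morris. Contagion. \emph{Rev. Econ. Stud.}, 67:57--78, 2000.

\bibitem{MNT} E.~Mossel, J.~Neeman, and O.~Tamuz. Majority dynamics and aggregation of information in social networks. \emph{Auton. Agents Multi-Agent Syst.}, 28:408--429, 2014.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{TT} O.~Tamuz and R.~J. Tessler. Majority dynamics and the retention of information. \emph{Israel J. Math.}, 206:483--507, 2015.

\end{thebibliography}

\appendix

\section{Omitted Proofs From Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
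(i) For each fixed schedule this is the Margulis--Russo formula for an increasing function of $n$ bits. Average over the schedule.

(ii) Given the schedule, each final announcement is an odd increasing function of the signals. By Theorem~\ref{thm:odd} it has mean at least $2\delta$. The sum of the final announcements is at most $nF$, so $P(\delta)\ge2\delta$. Next, the process fails whenever $v$ is pivotal and $X(v)=-1$. These two events are independent, and $1-p\ge1/4$.

(iii) The variables $\xi_v=(\mathbf 1[X(v)=1]-p)/\sqrt{p(1-p)}$ are orthonormal with mean zero, and $\E[F\xi_v]=\sqrt{p(1-p)}\,\Inf(v)$. Bessel's inequality gives $p(1-p)\sum_v\Inf(v)^2\le\mathrm{Var}(F)\le1/4$, and $p(1-p)\ge3/16$.

(iv) Switch the signals of $U$ from $-1$ to $+1$ in a fixed order. If $U$ is pivotal, the outcome changes when some $w$ is switched. This event does not depend on the actual signals in $U$. With probability at least $4^{-|U|}$, the actual signals in $U\setminus\{w\}$ equal the values used at that step, and then $w$ is pivotal. So the event has probability at most $4^{|U|}\Inf(w)$.
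\end{proof}

\section{Omitted Proofs From Section~\ref{sec:concepts}}\label{app:concepts}

\begin{proof}[Proof of Corollary~\ref{cor:silence}]
List $U=\{z_1,z_2,\dots\}$ and put $\omega_j=\omega^{\{z_1,\dots,z_j\}}$, with $\omega_0=\omega$. If $F(X,\omega)\ne F(X,\omega^U)$, then $F(X,\omega_{j-1})\ne F(X,\omega_j)$ for some $j$. By Proposition~\ref{prop:silence}, $N(z_j)$ is then pivotal at $(X,\omega_{j-1})$ or at $(X,\omega_j)$.

Each $\omega_j$ is independent of $X$, and is distributed as $\omega$ conditioned on an event of probability at least $e^{-|U|}$. So step $j$ contributes at most $2e^{|U|}\Pr[N(z_j)\text{ is pivotal}]$. Apply Lemma~\ref{lem:basic}(iv).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
Call $(x',\omega')$ the new run, and the run defining $F^{T,+}(x,\omega)$ the zealot run. At time $t_0$, all of $S$ announces $+1$ in the new run. This persists forever: a member of $S$ has at least half of her neighbors in $S$ and has signal $+1$, so her field is at least $1/2$.

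We show, by induction over the rings of $\omega\cup\omega'$, that every agent outside $T$ announces at least as much in the new run as in the zealot run. Consider a ring of $v\notin T$ at time $t$.

If $v\in W$ and $t\le t_0$, then the ring belongs to $\omega'$ and $v$ announces $+1$ in the new run. The order is kept.

Otherwise, either $t>t_0$, so that $T$ announces $+1$ in both runs, or $v\notin W$, so that $v$ has no neighbor in $T$. In both cases her field in the new run is at least her field in the zealot run. If the ring belongs to both schedules, the order is kept. If not, it is a deleted ring. Then both fields are negative, so $v$ announces $-1$ in the zealot run, and again the order is kept.

Since $T$ also ends at $+1$ in both runs, the final states are ordered.
\end{proof}

\section{Omitted Proofs From Section~\ref{sec:trade}}\label{app:trade}

\begin{proof}[Proof of Theorem~\ref{thm:trade}]
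We write $\lesssim$ for inequality up to a factor depending only on $k$. By~\eqref{eq:sandwich},
\[
\sw(u)=\Pr[F=0,\ F^{u,+}=1]+\Pr[F=1,\ F^{u,-}=0].
\]
We bound the first term. The second is bounded by the same argument with the roles of $+1$ and $-1$ exchanged, since we use only that each signal value has probability at least $1/4$.

Let $S\ni u$ be a connected cohesive set of at most $k$ agents. Put $W=S\cup N(u)$ and $W'=W\cup N(W)$, so that $W'\subseteq B(u,k)$. Let $\ell=|W'|$, which is bounded in terms of $k$. Let $\eta$ be the set of rings of $W'$ during $(0,1]$, and let $\omega^\circ=\omega^{W'}$ be the rest of the schedule. Put $X^*=X^{W,+}$.

Draw independent uniform times $t_v\in(0,1]$ for $v\in S$. For a finite set $\zeta$ of rings of $W'$ during $(0,1]$, let $\fil(\zeta)$ be $\zeta$ together with a ring at time $t_v$ for each $v\in S$ who has no ring in $\zeta$.

\paragraph*{The modified run.} Run the dynamics with signals $X^*$ and schedule $\omega^\circ\cup\fil(\eta)$, but skip every ring during $(0,1]$ of a member of $W'\setminus W$ whose field is negative at that moment. Let $\eta'\subseteq\eta$ be the rings of $\eta$ that are not skipped. No ring of $S$ is skipped, so this is the ordinary run with schedule $\omega^*=\omega^\circ\cup\fil(\eta')$.

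In this run, no member of $W'$ announces $-1$ by time $1$. Indeed, consider the first who would. She is not in $W'\setminus W$, by construction. She is not in $W$, because then her signal is $+1$ and all her neighbors lie in $W'$, so her field is positive. Also, every member of $S$ speaks by time $1$. Lemma~\ref{lem:anchor}, with $T=\{u\}$ and $t_0=1$, gives
\[
F(X^*,\omega^*)\ge F^{u,+}(X,\omega).
\]
Hence, if $F(X,\omega)=0$ and $F^{u,+}(X,\omega)=1$, one of the following events occurs:
\begin{align*}
\mathcal E_1&:\ F(X,\omega)\ne F(X,\omega^\circ),\\
\mathcal E_2&:\ F(X,\omega^\circ)\ne F(X^*,\omega^\circ),\\
\mathcal E_3&:\ F(X^*,\omega^\circ)\ne F(X^*,\omega^*).
\end{align*}

\paragraph*{The first two events.} Corollary~\ref{cor:silence} gives $\Pr[\mathcal E_1]\lesssim I_{k+1}(u)$. On $\mathcal E_2$, the set $W$ is pivotal at $(X,\omega^\circ)$. The schedule $\omega^\circ$ is distributed as $\omega$ conditioned on an event of probability $e^{-\ell}$. So Lemma~\ref{lem:basic}(iv) gives $\Pr[\mathcal E_2]\lesssim I_{k+1}(u)$.

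\paragraph*{The third event.} For a deterministic set $\zeta$, define
\[
h(\zeta)=\Pr\bigl[F(X^*,\omega^\circ)\ne F(X^*,\omega^\circ\cup\fil(\zeta))\bigr].
\]
The set $\eta$ is independent of $X$, $\omega^\circ$ and the times $t_v$. A union bound over the possible values of $\eta'$ therefore gives $\Pr[\mathcal E_3]\le\E\sum_{\zeta\subseteq\eta}h(\zeta)$.

Now $\eta$ consists of a Poisson$(\ell)$ number of independent uniform points of $W'\times(0,1]$. In particular, its expected number of $j$-element subsets is $\ell^j/j!$. Writing $h_j$ for the mean of $h$ on $j$ independent uniform points, we get
\[
\E\sum_{\zeta\subseteq\eta}h(\zeta)=\sum_{j\ge0}\frac{\ell^j}{j!}\,h_j=e^{\ell}\,\E h(\eta).
\]

An agent has no ring in $(0,1]$ with probability $1/e$, and exactly one uniform ring with the same probability. So the law of $\fil(\eta)$ is at most $2^{|S|}$ times the law of $\eta$. Similarly, the law of $X^*$ is at most $4^{|W|}$ times the law of $X$. Since $X^*$, $\omega^\circ$ and $\fil(\eta)$ are independent,
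\[
\E h(\eta)\le2^{|S|}4^{|W|}\Pr[F(X,\omega^\circ)\ne F(X,\omega^\circ\cup\eta)]=2^{|S|}4^{|W|}\Pr[\mathcal E_1].
\]
Thus $\Pr[\mathcal E_3]\lesssim I_{k+1}(u)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trade}]
Take $A=A_0(2k)^{k+1}$. Each $I_{k+1}(u)$ has at most $(2k)^{k+1}$ terms, and each $\Inf(w)$ appears in at most that many of these sums. Apply Theorem~\ref{thm:trade} and Lemma~\ref{lem:basic}(i).
\end{proof}

\section{Omitted Proofs From Section~\ref{sec:locate}}\label{app:locate}

\begin{proof}[Proof of Proposition~\ref{prop:odds}]
Unanimous signals lead to a unanimous outcome, so $0<P<1$. Apply Theorem~\ref{thm:bkkkl} to $F$ as a function of the variables $Z_u$. If $F^{u,+}=F^{u,-}$, then $F$ is constant in $Z_u$ by~\eqref{eq:sandwich}. Hence $J_u\le\sw(u)$, and Corollary~\ref{cor:trade} gives
\[
AP'\ \ge\ \sum_u\sw(u)\ \ge\ c_0P(1-P)\ln\frac1{A\max_v\Inf(v)}.
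\]
Divide by $AP(1-P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
At bias $\delta/2$, the odds $P/(1-P)$ are at least $\delta$, by Lemma~\ref{lem:basic}(ii). Integrating Proposition~\ref{prop:odds} over $[\delta/2,\delta]$ gives
\[
1-P(\delta)\le\frac{1-P(\delta)}{P(\delta)}\le\delta^{-1}(A\tau)^{c_0\delta/(2A)}.
\]
For the lower bound, let $\delta'\in[\delta/2,\delta]$ be a bias at which some agent has influence $\tau$. Then $1-P(\delta/2)\ge1-P(\delta')\ge\tau/4$, again by Lemma~\ref{lem:basic}(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zealots}]
By the mean value theorem, there is $\delta'\in[\delta/2,\delta]$ with $P'(\delta')\le2/\delta$. We work at bias $\delta'$. There $P\ge\delta$, and $\sum_u\sw(u)\le L:=2A/\delta$. Choose $\theta\in(0,1)$, depending only on $k,\delta,\varepsilon$, so that
\[
\frac{L}{c_0\ln(1/\theta)}\le\frac{\delta\varepsilon}2.
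\]

Let $\mathcal S_u$ be the event $F^{u,+}\ne F^{u,-}$. While some unrevealed agent $u$ has conditional probability of $\mathcal S_u$ at least $\theta$, reveal $Z_u$ for the first such agent in a fixed order. Let $T$ be the final set of revealed agents. Conditionally on what is revealed, the other variables are still independent and have their original laws. Let $\mu$ be the final conditional mean of $F$, and let $Y$ be the sum over $u\notin T$ of the final conditional probabilities of $\mathcal S_u$.

For each $u$, let $\rho_u$ be the conditional probability of $\mathcal S_u$ just before $u$ is revealed, or at the end if she never is. By optional stopping, $\E\rho_u=\sw(u)$. Since $\sum_u\rho_u\ge\theta|T|+Y$, we get
\[
\E|T|\le L/\theta\qquad\text{and}\qquad\E Y\le L.
\]

Apply Theorem~\ref{thm:bkkkl} to $F$ as a function of the unrevealed variables. Each $J_u$ is at most the conditional probability of $\mathcal S_u$, which is below $\theta$. Hence $\mu(1-\mu)\le Y/(c_0\ln(1/\theta))$, which is trivially true when $\mu\in\{0,1\}$. So $\E[\mu(1-\mu)]\le\delta\varepsilon/2$. If $\mu<1-\varepsilon$ then $\mu\le\mu(1-\mu)/\varepsilon$, and therefore
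\[
\Pr[\mu\ge1-\varepsilon]\ \ge\ \E\mu-\frac{\E[\mu(1-\mu)]}{\varepsilon}\ \ge\ \frac\delta2.
\]

Put $K_0=4L/(\theta\delta)$. Markov's inequality gives $\Pr[|T|>K_0]\le\delta/4$. So some outcome of the exploration has both $|T|\le K_0$ and $\mu\ge1-\varepsilon$. Fix its set $T$. Since $F\le F^{T,+}$, and $F^{T,+}$ depends only on the unrevealed variables, we have $\Pr[F^{T,+}=1]\ge\mu\ge1-\varepsilon$. Raising the bias from $\delta'$ to $\delta$ can only increase this probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $T$ from Proposition~\ref{prop:zealots}, applied with $\varepsilon/3$. Let $S$ be a union of cohesive sets of size at most $k$, one containing each member of $T$. Put $W=S\cup N(T)$, so that $|W|\le3kK_0$. Choose $t_0$ and then $r$, depending only on $k,\delta,\varepsilon$, so that
\[
3kK_0\,e^{-t_0}\le\frac\varepsilon3\qquad\text{and}\qquad3kK_0\,\frac{(2k)^rt_0^{r+1}}{(r+1)!}\le\frac\varepsilon3.
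\]
Give correct signals to all agents within distance $r$ of $W$. There are at most $K=3kK_0(2k)^r$ of them. Let $X'\ge X$ be the resulting signals.

With probability at least $1-\varepsilon/3$, all of $S$ speaks by time $t_0$. Next, an agent with signal $+1$ announces $-1$ only if one of her neighbors did so at an earlier ring. So if some $w\in W$ announces $-1$ by time $t_0$, there is a walk $w=v_0,v_1,\dots,v_r$ whose agents ring at decreasing times in $(0,t_0]$. For each $w$, the expected number of such sequences of rings is at most $\Delta^rt_0^{r+1}/(r+1)!$. So this happens with probability at most $\varepsilon/3$.

Outside these two exceptional events, Lemma~\ref{lem:anchor} with $\omega'=\omega$ gives $F(X',\omega)\ge F^{T,+}(X,\omega)$. The total failure probability is at most $\varepsilon$.
\end{proof}

\section{Omitted Proofs From Section~\ref{sec:wrapup}}\label{app:wrapup}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
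Both cases use the same procedure. Starting from some set, repeatedly remove a member who has fewer than half of her neighbors in the current set. What remains is cohesive.

In the first case, fix $v$, start from $B(v,R)$, and put $\lambda=1+1/\Delta$. Give each edge the weight $\lambda^{-j}$, where $j$ is the distance from $v$ to its nearer endpoint. The edges leaving the initial set have total weight at most $\Delta|B(v,R)|\lambda^{-R}<1/2$.

Suppose that we remove $w$, and let $a$ be the least weight of an edge at $w$. All edges at $w$ have weight at most $\lambda a$. She has $i\le\Delta/2$ neighbors inside the set and at least $i+1$ outside. So the weight leaving the set changes by at most
\[
i\lambda a-(i+1)a=a(i/\Delta-1)\le-a/2.
\]
For $w=v$ we have $a=1$, and the weight would become negative. Hence $v$ is never removed.

In the second case, start from $D$. Each removal lowers the number of leaving edges by at least one, so not all of $D$ is removed. By transitivity, every agent lies in a copy of the remaining set.
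\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
By Lemma~\ref{lem:growth}, all induced subnetworks of $G$ are $k$-cohesive for one $k=k(\Delta,R)$. Let $Z_u$ now also record whether $u$ is kept. Let $P$ and $\Inf$ be averaged over the subnetwork, with an absent agent having influence zero. Parts (i) and (iii) of Lemma~\ref{lem:basic} hold with the same proofs. The sum of the final announcements has mean at least $2\delta qn$, so $P(\delta)\ge2\delta q$. By symmetry and part (iii), all influences are at most $2/\sqrt m$.

Let $\sw(u)$ be the average swing of $u$ in the subnetwork induced by $u$ and the other kept agents. An absent agent contributes $0$ to every field and to the final sum. So every value of $Z_u$ gives an outcome between the two zealot outcomes, and $J_u\le\sw(u)$.

Apply Theorem~\ref{thm:trade} to each subnetwork containing $u$. Its balls are contained in those of $G$, and conditioning on $u$ being kept increases each average influence by a factor of at most $1/q$. So $\sw(u)\le(A_0/q)I_{k+1}(u)$, with the ball taken in $G$. Corollary~\ref{cor:trade} and Proposition~\ref{prop:odds} follow as before, with a constant $A$ depending on $\Delta,R,q$. Integrating from $\delta/2$, where the odds are at least $q\delta$, gives
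\[
1-P(\delta)\le(q\delta)^{-1}\bigl(2A/\sqrt m\bigr)^{c_0\delta/(2A)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
In the first case, Lemma~\ref{lem:basic}(iii) gives $\tau\le2/\sqrt m$, and Theorem~\ref{thm:main}(a) applies.

In the second case, balls of radius $r$ have size $O(r^d)$ in the lattice, and at most $(r+1)^\Delta$ in the abelian Cayley graph. So slow growth holds with fixed parameters. Translations show that every orbit has at least $m$ agents, and Proposition~\ref{prop:random} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parity}]
As in Proposition~\ref{prop:silence}, it suffices to show that the upper run $(x^{N(u),+},\omega)$ ends at or above the lower run $(x^{N(u),-},\omega')$. We show by induction over the rings that all agents other than $u$ stay ordered. Until time $1$, agent $u$ is silent in both runs, so this follows from monotonicity. After time $1$, the only case to check is a ring of some $w\in N(u)$.

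Let $h$ be the sum, in the lower run, of the announcements in $N(w)\setminus\{u\}$. There is an odd number of these agents and all have spoken, so $h$ is odd. If $w$ announces $+1$ in the lower run, then $h+1-\frac12>0$, and so $h\ge1$. Her field in the upper run is then at least $h-1+\frac12>0$. This completes the induction.

Finally, the last announcement of $u$ is the sign of her final field, so it is ordered as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:parity}]
Resample the signal of $u$ and then her clock. The first step changes $F$ with probability at most $\Inf(u)$. For the second, let $\omega$ and $\omega'$ be the schedules before and after, and put $U=B(u,2)$. We suppress the signals from the notation.

Let $\xi$ contain one independent uniform ring in $(0,1]$ for each agent of $U\setminus\{u\}$. Put $\tilde\omega=\omega^U\cup\xi$ and $\tilde\omega'=(\omega')^U\cup\xi$. Each is distributed as $\omega$ conditioned on an event of probability $e^{-|U|}$. Since $\tilde\omega^U=\omega^U$,
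\[
\Pr[F(\omega)\ne F(\tilde\omega)]\le(1+e^{|U|})\Pr[F(\omega)\ne F(\omega^U)],
\]
and the same bound holds for $\omega'$ and $\tilde\omega'$. Proposition~\ref{prop:parity} gives
\[
\Pr[F(\tilde\omega)\ne F(\tilde\omega')]\le2e^{|U|}\Pr[N(u)\text{ is pivotal}].
\]
By Corollary~\ref{cor:silence} and Lemma~\ref{lem:basic}(iv), each right-hand side is at most $I_3(u)$ times a constant depending on $\Delta$. Sum over $u$ and use Lemma~\ref{lem:basic}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Work at a bias $\delta'\in[\delta/2,\delta]$ with $P'(\delta')\le2/\delta$. There $\delta\le P\le1-\varepsilon$, so $\mathrm{Var}(F)\ge\delta\varepsilon$. The sum in Corollary~\ref{cor:parity} is at most $2A_1/\delta$. Let $K$ and $\gamma$ be given by Theorem~\ref{thm:bourgain} for $L=1+2A_1/\delta$ and $\beta=\delta\varepsilon/2$.

That theorem concerns finite sets, so we discretize. For any $\kappa>0$, there are a finite partition of the range of $Z_v$, and a $\{0,1\}$-valued function $f$ of the cells $\bar Z_v$ containing the variables $Z_v$, such that $\Pr[f\ne F]\le\kappa$. If $\kappa$ is small enough in terms of $n$ and our constants, then $f$ satisfies the hypotheses of Theorem~\ref{thm:bourgain}.

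By Markov's inequality and a union bound, except with probability $2^{n+2}\kappa/\gamma$ we have $|\E[F-f\mid\bar Z_T]|\le\gamma/4$ for every set $T$. For small $\kappa$, some set $T$ of at most $K$ agents therefore has, with positive probability,
\[
\bigl|\E[F\mid\bar Z_T]-\E F\bigr|\ge\gamma/2.
\]
By~\eqref{eq:sandwich}, both $\E[F\mid\bar Z_T]$ and $\E F$ lie between $\E F^{T,-}$ and $\E F^{T,+}$. Hence $\sw(T)\ge\gamma/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:robust}]
If the swings tend to zero, the sequence is wise by Theorem~\ref{thm:even}. It is then robustly wise, because $\E F^{T,-}\ge P-\sw(T)$. Conversely, $\sw(T)\le1-\E F^{T,-}$, and the right-hand side decreases as the bias grows. So robust wisdom at bias $\delta/2$ forces the swings to zero throughout $[\delta/2,\delta]$.
\end{proof}

\end{document}
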